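\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{\bf\Large Orthonormal Polynomials on the Unit Circle and
Painlev\'e II Bounds in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi_n(z)=\kappa_n(z^n+b_{n-1}z^{n-1}+\cdots)$ be orthonormal on the unit
circle for the weight $\exp(\sqrt\lambda(z+1/z))$. In a double scaling limit,
$\kappa_n$ and $b_{n-1}$ are known to be described by a Painlev\'e II function.
We prove that this function bounds both coefficients from above and below, for
every $n\ge1$ and every $\lambda>0$, with no undetermined constants. For the
Poissonized length $L$ of the longest increasing subsequence we obtain
$\mathbb P(L<n)<F(\tau_n)<\mathbb P(L\le n)$, where $F$ is the Tracy--Widom
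distribution and $\tau_n$ is an elementary function of $n$ and $\lambda$. The
index of $\tau_n$ is optimal in both inequalities. Consequently, for every
$\lambda$, $L$ can be coupled to lie within distance one of an explicit function
of a Tracy--Widom variable. The proof is a maximum principle for the $\sigma$
form of Painlev\'e III.
\end{abstract}

\section{Introduction}

This paper is about the two highest coefficients of the polynomials
$\phi_n(z)=\kappa_n(z^n+b_{n-1}z^{n-1}+\cdots)$, $\kappa_n>0$, defined for
$\lambda>0$ by
\begin{equation}
\oint_{|z|=1}\phi_n(z)\overline{\phi_m(z)}\,e^{\sqrt\lambda(z+1/z)}
\frac{dz}{2\pi iz}=\delta_{nm}.
\end{equation}
Let $D_{n-1}$ be the $n\times n$ Toeplitz determinant of the weight, with
$D_{-1}=1$, and put $P_n=e^{-\lambda}D_{n-1}$. By \cite{szego} and \cite{gessel},
\begin{equation}\label{gessel}
\kappa_n^2=P_n/P_{n+1},\qquad P_n=\mathbb P(L\le n),
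\end{equation}
where $L$ is the length of the longest increasing subsequence of a uniform
permutation whose size is Poisson with mean $\lambda$.

Let $q$ be the Hastings--McLeod solution \cite{hm} of $q''=tq+2q^3$, with
$q\sim\Ai$ at $+\infty$. Put $R(t)=\int_t^\infty q^2$, so that
$F(t)=\exp(-\int_t^\infty R)$ is the Tracy--Widom distribution \cite{twairy}.
Wang \cite{wang} found a difference-differential equation for $\kappa_n$ and
derived from it, formally, that for fixed $t$ and $n\to\infty$
\begin{equation}\label{wang}
\kappa_n^2=1-\frac{2^{1/3}R(t)}{(n+1)^{1/3}}+O(n^{-2/3}),\qquad
\frac{2\sqrt\lambda}{n+1}=1-\frac{t}{2^{1/3}(n+1)^{2/3}},
\end{equation}
along with a formula for $\kappa_nb_{n-1}$. Formula \eqref{wang} had been proved
by Baik, Deift and Johansson \cite{bdj}.

We replace these limit formulas by inequalities that hold for all $n$ and
$\lambda$. Throughout, $r=2\sqrt\lambda$, and a dot denotes $r\,d/dr$. Let
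\[
J(w)=\log\frac{1+\sqrt{1-w^2}}{w}-\sqrt{1-w^2},\qquad
I(w)=\frac{w^2}4-w+\frac12\log w+\frac34 .
\]
For real $\nu>0$ define
\begin{equation}\label{tau}
\tau_\nu(r)=\begin{cases}
\big(\tfrac32\nu J(r/\nu)\big)^{2/3},& r\le\nu,\\[2pt]
-\big(12\nu^2I(r/\nu)\big)^{1/3},& r\ge\nu,
\end{cases}
\end{equation}
and let $\tau_0(r)=-(3r^2)^{1/3}$ be the limit as $\nu\to0$. Finally put
\begin{equation}\label{GK}
G_\nu=-\dot\tau_\nu\,R(\tau_\nu)\quad(\nu\ge0),\qquad
K_\nu(r)=\frac{G_\nu(r)}r+\int_0^r\frac{G_\nu(\xi)}{\xi^2}\,d\xi\quad(\nu\ge1).
\end{equation}
We prove that for every $n\ge1$ and every $\lambda>0$,
\begin{gather}
G_{n+1}<r\,(b_{n-1}+\sqrt\lambda)<G_n,\label{i1}\\
K_{n+2}<-\log\kappa_n^2<\tfrac12(K_n+K_{n+1}),\label{i2}\\
F(\tau_n)<\mathbb P(L\le n)<F(\tau_{n+1}).\label{i3}
\end{gather}
Both asymptotic formulas of \cite{wang} follow from \eqref{i1} and \eqref{i2}.
For each $n$, neither index in \eqref{i3} can be moved towards the other by any
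positive amount. Inequality \eqref{i3} also gives a coupling in which $L$
differs by less than one from an explicit function of a Tracy--Widom variable.

The earlier refinements of \eqref{wang} are asymptotic. The analysis in
\cite{bdj} covers several ranges of $r/n$ separately, for large $n$ and with
unspecified constants. In the window of \eqref{wang}, the first correction to
$P_n$ was found by Baik and Jenkins \cite{bj} and by Forrester and Mays
\cite{fm}. The complete expansion is due to Bornemann \cite{bornemann} and to Yao
and Zhang \cite{yz}, and Chen, Xu and Zhao \cite{cxz} treated a perturbed weight.
Xia \cite{xia} uses edge estimates that are effective beyond an explicit, very
large threshold. Outside the window, $I$ and $J$ are the large deviation rate
functions of $L$; see \cite{sepp,dz}, and \cite{lm,lmr} for moderate deviations.
For $r\le\nu$, \eqref{tau} is Olver's variable for Bessel functions \cite{olver},
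which Ahmed and Dunne \cite{ad} used in formal approximations for the present
model. Our inequalities do not contain the higher terms of the expansions. What
they add is validity in the window and in both tails at once, down to the
smallest $n$. We know of no earlier two-sided Tracy--Widom bound for $L$ with this
property.

The form of \eqref{i3} is modelled on Gaussian results. Harremo\"es and Tusn\'ady
\cite{ht} for the Poisson law, and Zubkov and Serov \cite{zs} for the binomial
law, proved that the normal distribution function, taken at a point determined by
the rate function, lies between consecutive values of the discrete distribution
function. These results are related to Tusn\'ady's coupling lemma \cite{bm}.
Their proofs use explicit one-dimensional integrals, which are not available
here. We compare two Painlev\'e equations by a maximum principle instead. A
different direct passage to Painlev\'e II, through Newton's method, was given by
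Duits and Holcomb \cite{dh}.

Section 2 derives the differential equation for $b_{n-1}$ and some first bounds.
Section 3 collects inequalities for $q$ and for $\tau_\nu$. Section 4 proves
\eqref{i1}. Section 5 deduces \eqref{i2}, \eqref{i3} and the coupling.

\section{Differential Equation for the Second Coefficient}

Put $x_n=(-1)^n\phi_n(0)/\kappa_n$, so that $x_0=1$ and $|x_n|<1$ for $n\ge1$.
These functions are real analytic in $r\ge0$. With $b_{-1}=0$, Szeg\H o's
recursion \cite{szego} gives
\begin{equation}\label{sz}
\kappa_n^2=(1-x_{n+1}^2)\kappa_{n+1}^2,\qquad b_n=b_{n-1}-x_nx_{n+1}
\qquad(n\ge0).
\end{equation}
We also use the discrete Painlev\'e II equation and its companion flow
\cite{ps,hisakado,twunitary} (see also \cite[Ch.~3]{va}): for $n\ge1$,
\begin{equation}\label{dp}
2nx_n=r(1-x_n^2)(x_{n-1}+x_{n+1}),\qquad
2\dot x_n=r(1-x_n^2)(x_{n-1}-x_{n+1}).
\end{equation}
Their sum is $\frac{d}{dr}(r^nx_n)=r^n(1-x_n^2)x_{n-1}$. By induction, $x_n>0$
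for $r>0$, and $x_n\sim(r/2)^n/n!$ as $r\to0$.

Our unknown is $H_n=-r\frac{d}{dr}\log P_n$. In particular $H_0=r^2/2$. For a
function $G(r)$ write
\begin{equation}\label{EQ}
E[G]=\tfrac12\ddot G-\dot G,\qquad
Q_\nu[G]=2G(r^2-\dot G)+\dot G^2+(\nu^2-r^2)\dot G .
\end{equation}
If $G=\frac12(r-\nu)^2+g$, these become
\begin{equation}\label{shift}
E[G]=\tfrac12(\nu r+\ddot g)-\dot g,\qquad
Q_\nu[G]=2g(\nu r-\dot g)+\dot g^2 .
\end{equation}
The next lemma is known; \eqref{sigma} is the $\sigma$ form of Painlev\'e III
\cite{twbessel,twunitary}. We derive it to fix the normalization.

\begin{lemma}\label{L1}
For $n\ge0$,
\begin{equation}\label{ids}
\frac{d}{dr}\log\kappa_n^2=-x_nx_{n+1},\qquad
H_n=r(b_{n-1}+\sqrt\lambda),\qquad \dot H_n=r^2x_n^2 .
\end{equation}
For $n\ge1$,
\begin{gather}
2H_n=r^2\big(x_n^2-(1-x_n^2)x_{n-1}x_{n+1}\big),\label{Hx}\\
E[H_n]^2=\dot H_n\,Q_n[H_n].\label{sigma}
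\end{gather}
\end{lemma}

\begin{proof}
In terms of modified Bessel functions, $\kappa_0^{-2}=I_0(r)$ and
$x_1=I_1(r)/I_0(r)$. This gives the first identity for $n=0$, and \eqref{sz},
\eqref{dp} give it for all $n$ by induction. Hence $H_n-H_{n+1}=rx_nx_{n+1}$,
and the second identity follows from \eqref{sz}. By \eqref{dp},
$r\frac d{dr}(rx_nx_{n+1})=r^2(x_n^2-x_{n+1}^2)$, which gives the third.

Let $V_n=r^2(x_n^2+x_{n+1}^2-x_n^2x_{n+1}^2)-2nrx_nx_{n+1}$. By the first equation
in \eqref{dp}, the right side of \eqref{Hx} equals $V_n$ if we eliminate
$x_{n-1}$, and $V_{n-1}-2rx_{n-1}x_n$ if we eliminate $x_{n+1}$. Since
$V_0=2H_0$, induction gives $V_n=2H_n$, which is \eqref{Hx}. Now \eqref{dp} and
\eqref{Hx} give
\begin{equation}\label{xdot}
\dot x_n^2=n^2x_n^2+(1-x_n^2)(2H_n-r^2x_n^2).
\end{equation}
Multiply by $r^4x_n^2$ and use $E[H_n]=r^2x_n\dot x_n$ to get \eqref{sigma}.
\end{proof}

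Thus $H_n>0$ and $0<\dot H_n<r^2$ for $n\ge1$. Put $h_n=H_n-\frac12(r-n)^2$.
Laplace's method, applied to the $n$-fold integral for $D_{n-1}$, gives for fixed
$n$
\begin{equation}\label{laplace}
D_{n-1}=C_ne^{nr}r^{-n^2/2}\big(1+d_n/r+O(r^{-2})\big),\qquad r\to\infty,
\end{equation}
with $C_n>0$. This holds in a sector around the positive axis, so it can be
differentiated. Hence $h_n=d_n/r+O(r^{-2})$, and \eqref{shift}, \eqref{sigma}
force $d_n=n/8$.

\begin{lemma}\label{L2}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] $h_n>0$ for $r\ge n$, and $E[H_n]>0$, $\dot x_n>0$ for all $r>0$.
\item[(ii)] $r^2x_n^4\le2H_n$ and $x_n<x_{n-1}$ for all $r>0$.
\item[(iii)] $h_n<\dfrac{n}{4(r-n)}$ for $r>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ and write $E,Q$ for $E[H],Q_n[H]$.

(i) We have $h(n)>0$ and $h(\infty)=0$. If $h\le0$ somewhere in $(n,\infty)$, it
has a nonpositive minimum. There \eqref{shift} gives $E>0\ge Q$, contrary to
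\eqref{sigma}. So $h>0$. Now $Q>0$ for $r\ge n$ by \eqref{shift}, because
$nr-\dot h=r^2-\dot H>0$, and $Q>0$ for $r\le n$ by \eqref{EQ}. Thus
$E=r^2x\dot x$ never vanishes. It is positive for small $r$.

(ii) Put $\beta=\dot x/x>0$, $Y=r^2x^2$, $Z=2H/x^2$ and $N=Z-Y$. Dividing
\eqref{xdot} by $x^2$ and differentiating gives $\dot\beta=-N$. So $N\to0$ as
$r\to0$, and by \eqref{laplace} also as $r\to\infty$. From $\dot Y=2(1+\beta)Y$
and $\dot Z=2r^2-2\beta Z$ we get $\dot N=2r^2-2(1+2\beta)Y-2\beta N$. At a zero
of $\dot N$ it follows that
\[
\ddot N=-4\beta(1+2\beta)Y+2N(2\beta+Y+Z).
\]
Hence $N$ has no negative minimum, and $N\ge0$. This is the first claim. By
\eqref{Hx} it means $x_{n+1}/x_n\le x_n/x_{n-1}$. Since $x_1/x_0<1$, the second
claim follows.

(iii) Since $\dot Y/Y=2(1+\beta)$ is nonincreasing,
$H=\int_0^rY\,d\xi/\xi\le Y/(2+2\beta)$. Also $E=\beta\dot H$, so $Q=\beta E$.
Therefore
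\begin{equation}\label{QE}
0<2HQ\le E\,(\dot H-2H).
\end{equation}
The function $(r-n)h/n$ vanishes at $r=n$ and tends to $1/8$. If (iii) fails, it
attains a maximum $C\ge1/4$. Let $k=r/(r-n)$ and $\Lambda=(r-n)^2$, so that
$\dot k=-k(k-1)$ and $nr=\Lambda k(k-1)$. At the maximum, $C(k-1)$ touches $h$
from above, and so
\begin{align*}
2H&=\Lambda+2C(k-1),& \dot H-2H&=(k-1)\big(\Lambda-C(k+2)\big),\\
Q&=Ck(k-1)^2\big(2\Lambda+C(k+2)\big),& 2E&\le k(k-1)\big(\Lambda+C(2k+1)\big).
\end{align*}
Inserting these in \eqref{QE} gives
\[
4C\Lambda\big(\Lambda+2C(k-1)\big)<\big(\Lambda+C(2k+1)\big)\big(\Lambda-C(k+2)\big)
<\Lambda\big(\Lambda+C(k-1)\big).
\]
Thus $C<1/4$, a contradiction.
\end{proof}

\section{Painlev\'e II Function and the Change of Variable}

We use these standard facts \cite{hm,twairy,fikn}. The function $q$ is positive,
$q'<0$, and $R=q'^2-tq^2-q^4$. As $t\to+\infty$, $q\sim\Ai$ and $q'\sim\Ai'$. As
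$t\to-\infty$, $q=\sqrt{-t/2}\,(1+O(|t|^{-3}))$; this holds in a sector and can be
differentiated. Define the positive functions
\[
u=q^2,\qquad v=R/u,\qquad p=-q'/q,\qquad m=pu,\qquad M=pv,
\]
and put $\rho=R-t^2/4$, $\eta=u+t/2$. Then
\begin{equation}\label{hmids}
\begin{gathered}
p^2=t+u+v,\qquad p^3=tp+m+M,\qquad \rho+\eta^2=pm,\\
u'=-2m,\qquad v'=2M-1,\qquad p'=v-u,\qquad \rho'=-\eta .
\end{gathered}
\end{equation}
As $t\to+\infty$, $p'$ and $m$ tend to $0$. As $t\to-\infty$, $p'$ and $\eta$
tend to $0$, $m\to1/4$ and $|t|\rho\to1/8$.

\begin{lemma}\label{L3}
\begin{enumerate}
\item[(i)] For all $t$, $m\le M\le1/2$ and $m\le1/3$.
\item[(ii)] For $t\le0$, $0<\rho\le pm$, $p<1$ and $|t|p<5/6$.
\item[(iii)] If $m(t)>1/4$, then $t<0$, $|t|p>1/2$ and $|t|\rho>1/8$.
\item[(iv)] For $t\ge0$, $p^2>\max(t,1/2)$, $R\le p/4$ and
$R<\frac3{16}e^{-4t^{3/2}/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
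(i) We have $p''=2p(u+v)-1$ and $p'''=2p'(u+v)+2p(p''-4m)$. At a negative minimum
of $p'$ this would give $p'''<0$. So $p'\ge0$, which is $m\le M$. Since
$u'/u=-2p$ is nonincreasing, $R\le u/(2p)$, which is $M\le1/2$.

If $\sup m>1/4$, the supremum is attained. As $m'=u(p'-2p^2)$, at that point
\[
0\ge m''/u=p''-4pp'=(2M+2m-1)-4(M-m)=6m-2M-1 .
\]
Hence $m\le1/3$.

(ii) We have $\rho(0)>0$ and $\rho(-\infty)=0$, and $\rho=pm>0$ at each critical
point of $\rho$. So $\rho>0$. The rest follows from \eqref{hmids}, since
$p^3+|t|p=m+M\le5/6$.

(iii) We have $\eta'=\frac12-2m$ and $\eta''=2q'^2+4u\eta$. If $\eta\ge0$ and
$\eta'<0$ at some point, convexity forces $\eta\to\infty$ as $t\to-\infty$, which
is false (an argument also used in \cite{dh}). So $m>1/4$ implies $\eta<0$. Then
$T=-t>2u$ and $Tp>2m>1/2$.

Regard $\Theta=T\rho$ as a function of $T>0$. By \eqref{hmids},
\[
\Theta_T=\rho+T\eta,\qquad \Theta_{TT}=2\eta+T(2m-\tfrac12),\qquad
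m^2=\tfrac12\Theta+\eta(\rho+u\eta).
\]
Suppose $m>1/4$ and $\Theta_T\ge0$. Then $\eta<0$ and $u<T$, so $\rho+u\eta\ge0$,
and $\Theta\ge2m^2>1/8$. It remains to exclude a point with $\Theta_T<0$ and
$\Theta\le1/8$. Since $\Theta\to1/8$, such a point is followed by a local minimum
with $\Theta<1/8$. There $\eta=-\rho/T<0$, so $\Theta_{TT}\ge0$ gives $m>1/4$.
The case already treated then gives $\Theta>1/8$, a contradiction.

(iv) On $[0,\infty)$ the Wronskian $q'\Ai-q\Ai'$ has derivative $2q^3\Ai>0$ and
tends to $0$. So $p\ge p(0)>-\Ai'(0)/\Ai(0)=0.729\ldots>2^{-1/2}$. By
\eqref{hmids}, $p^2>t$ and $p^3\ge2m$. Hence $R=mM/p^2\le p/4$. By (i) and (iii),
$p(0)^3=m(0)+M(0)\le3/4$, and $mM\le(m+M)^2/4$ gives $R(0)\le p(0)^4/4<3/16$.
Finally $R'/R=-p/M\le-2\sqrt t$.
\end{proof}

For a change of variable $t=t(r)$ we use the notation
\begin{equation}\label{aA}
a=-\dot t,\qquad A=\frac{\dot a}a,\qquad c_0=1-\frac32A,\qquad
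\gamma=1-\frac A2-\frac{\dot A}{2A}.
\end{equation}

\begin{lemma}\label{L4}
Let $\nu>0$, $w=r/\nu$ and $t=\tau_\nu(r)$. Then $t$ is $C^1$, it is smooth on
$(0,\nu]$ and on $[\nu,\infty)$, $a>0$, and $a(\nu)=(2\nu^2)^{1/3}$.
\begin{enumerate}
\item[(i)] For $r<\nu$,
\[
a^2t=\nu^2-r^2,\qquad \tfrac12a^3=r^2+Aa^2t,\qquad
0<A\le A(\nu-)=\tfrac25,\qquad 0\le\gamma\le1 .
\]
\item[(ii)] For $r>\nu$, with $k=r/(r-\nu)$ and $\alpha=a/|t|$,
\begin{gather*}
at^2=2(r-\nu)^2,\qquad \alpha=k-\tfrac12A,\qquad
a^3\le2\nu^2\big(1+\tfrac34(w-1)\big)^2,\\
\tfrac12=A(\nu+)\le A\le\tfrac23,\qquad A+\tfrac12c_0\le\gamma\le1 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first identity follows from $\dot J=-\sqrt{1-w^2}$, and the second is its
derivative. With $X=1-w^2$ we have $J=\frac13X^{3/2}f(X)$, where
$f=\sum_{j\ge0}3X^j/(2j+3)$. Hence
\[
t=(\nu f/2)^{2/3}X,\qquad a^3=2\nu^2/f,\qquad 1-A=(1-1/f)/X .
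\]
Kaluza's theorem \cite{kaluza} says that if $f(0)=1$ and the Taylor coefficients
of $f$ are positive and log-convex, then those of $1-1/f$ are nonnegative. They
are then at most those of $f$, so the series converges for $X<1$. Thus $1-A$
increases from $3/5$ to $1$ as $X$ goes from $0$ to $1$. This gives $0<A\le2/5$
and $\dot A\ge0$. Differentiating $\frac12a^3=r^2+A(\nu^2-r^2)$ gives
\[
\dot A=3A^2-\frac{(2-5A)r^2}{\nu^2-r^2}\le3A^2 .
\]
So $1-2A\le\gamma\le1$.

(ii) The first identity follows from $\dot I=\frac12(w-1)^2$, and the second is
its logarithmic derivative. Put $\psi=(w-1)^3/(6I)$. Then
\[
t=-(2\nu^2/\psi)^{1/3}(w-1),\qquad a^3=2\nu^2\psi^2,\qquad
\frac1\psi=\int_0^1\frac{3\sigma^2\,d\sigma}{1-\sigma+\sigma w}.
\]
As a harmonic mean of positive affine functions of $w$, $\psi$ is concave. Also
$\psi(1)=1$, $\psi'(1)=3/4$, and $\psi/w$ decreases. Since $\frac32A=w\psi'/\psi$,
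we get the bound on $a^3$, $A(\nu+)=1/2$, $A\le2/3$, and
$\dot A=Ac_0+\frac23w^2\psi''/\psi\le Ac_0$. The substitution $\sigma=1/(1+e^s)$
gives
\[
\frac1\psi=3\int_{-\infty}^{\infty}(1+e^s)^{-3}\,(1+e^{\log w-s})^{-1}\,ds .
\]
A convolution of log-concave functions is log-concave \cite{prekopa}. So
$\log\psi$ is convex in $\log w$, that is, $\dot A\ge0$. The bounds on
$\gamma=A+c_0-\dot A/(2A)$ follow.

The formulas for $t$ and $a^3$ in the two parts prove the first sentence of the
lemma.
\end{proof}

For $w\le1$ we have $e^{-J}=we^{\sqrt X}/(1+\sqrt X)\le ew/2$. Since $a$
increases, Lemma \ref{L3}(iv) gives
\begin{equation}\label{small}
G_\nu(r)<\frac3{16}(2\nu^2)^{1/3}\Big(\frac{er}{2\nu}\Big)^{2\nu},\qquad r\le\nu .
\end{equation}
In particular the integral in \eqref{GK} converges. For $r\ge\nu$, Lemma
\ref{L4}(ii) gives
\begin{equation}\label{large}
G_\nu=\tfrac12(r-\nu)^2+g,\qquad g=a\rho(\tau_\nu)>0 .
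\end{equation}
Direct computation shows that \eqref{large} also holds for $\nu=0$.

\section{Comparison by a Maximum Principle}

Equation \eqref{sigma} admits a maximum principle because $Q_n[G]$ increases with
the value of $G$ when $\dot G<r^2$ is held fixed.

\begin{lemma}\label{L5}
Let $n\ge1$, and let $G$ be $C^1$ near $r_0$ and $C^2$ on an interval
$(r_0-\delta,r_0]$.
\begin{enumerate}
\item[(i)] If $H_n-G$ has a nonnegative local maximum at $r_0$, then at $r_0$
\[
\dot G<r^2,\qquad E[G]>0,\qquad \dot G\,Q_n[G]-E[G]^2\le0 .
\]
\item[(ii)] If $G-H_n$ has a nonnegative local maximum at $r_0$ and $E[G]\ge0$
there, then at $r_0$
\[
\dot G\,Q_{n+1}[G]-E[G]^2\ge(2n+1)\dot G^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\dot G=\dot H_n\in(0,r^2)$. In (i), $E[G]\ge E[H_n]>0$ and
$Q_n[G]\le Q_n[H_n]$. In (ii), $0\le E[G]\le E[H_n]$ and $Q_n[G]\ge Q_n[H_n]$.
Now use \eqref{sigma} and $Q_{n+1}[G]=Q_n[G]+(2n+1)\dot G$.
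\end{proof}

We apply this to functions $G=aR(t(r))$ with $a,A>0$. The functions of Section 3
are evaluated at $t(r)$. Put
\[
U=a^2u,\qquad B=ap,\qquad y=Av/a,\qquad c=c_0+\gamma y .
\]
By Lemma \ref{L3}(i),
\begin{equation}\label{yB}
Am\le yB=AM\le A/2 .
\end{equation}
Since $\dot R=au$ and $\dot u=2am$, we have $\dot G=a^2u+aAR$ and
$\ddot G=2a^3m+3Aa^2u+(A^2+\dot A)aR$. That is,
\begin{equation}\label{GE}
\dot G=U(1+y),\qquad E[G]=U(B-c).
\end{equation}
We measure the failure of $G$ to solve the equation of order $\nu$ by
\[
S=\frac{\dot G\,Q_\nu[G]-E[G]^2}{U^2}=(1+y)\frac{Q_\nu[G]}U-B^2+c(2B-c).
\]

\begin{lemma}\label{L6}
\begin{enumerate}
\item[(i)] Put $\omega_1=\nu^2-r^2-a^2t$ and $\omega_2=r^2+Aa^2t-\frac12a^3$. Then
\begin{equation}\label{S1}
\begin{split}
S={}&c(2B-c)-2c_0G(1+y)+y^2(a^2t+AG)\\
&+\frac{2v}a\big(y(r^2-\dot G)+\omega_2\big)+\omega_1(1+y)^2 .
\end{split}
\end{equation}
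\item[(ii)] For $G=G_\nu$ and $r>\nu$, with $W=A(1+2y)+2c_0(1+y)$,
\begin{equation}\label{S2}
S=c(2B-c)+yB^2-(1+y)gW,\qquad 0<g\le mB .
\end{equation}
\item[(iii)] For $G=G_\nu$ and all $r\ne\nu$,
\begin{equation}\label{S3}
S<c(2B-c)+\tfrac12AB .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From $G=Uv/a$, $B^2=a^2t+a^2v+U$ and \eqref{EQ},
\begin{align*}
S={}&c(2B-c)+(1+y)\frac{2v}a(r^2-\dot G)+U\big((1+y)^3-1\big)\\
&+(a^2t+\omega_1)(1+y)^2-a^2t-a^2v .
\end{align*}
Here $U((1+y)^3-1)=AG(3+3y+y^2)$. By the definition of $\omega_2$,
\begin{equation}\label{aux}
\frac{2v}a(r^2-\dot G)=a^2v-2ya^2t-2G(1+y)+\frac{2v}a\omega_2 .
\end{equation}
Split the factor $1+y$ in the second term of $S$ into $1$ and $y$, and use
\eqref{aux} in the first part. This gives \eqref{S1}.

(ii) Let $T=-t$. Lemma \ref{L4}(ii) gives
\[
\nu r=k(k-1)(r-\nu)^2=\tfrac12a\big(a+\tfrac12AT\big)\big(a+\tfrac12AT-T\big).
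\]
Insert this, $g=a\rho$ and $\dot g=a(A\rho+a\eta)$ in \eqref{shift}. The result is
\[
Q_\nu[G]/a^2=a^2(\rho+\eta^2)-2(1-A)a\rho u-A(2-A)\rho R .
\]
Hence $Q_\nu[G]/U=B^2-g\big(2(1-A)+(2-A)y\big)=B^2-gW$. The bounds on $g$ come from
Lemma \ref{L3}(ii).

(iii) By \eqref{yB} it is enough to show $S<c(2B-c)+yB^2$. For $r>\nu$ this
follows from \eqref{S2}. For $r<\nu$ we have $\omega_1=\omega_2=0$, and
\eqref{S1}, \eqref{aux} give
\[
S=c(2B-c)+ya^2v-y^2a^2t-G\big(2(c_0+y)(1+y)-Ay^2\big).
\]
The last two terms are negative, and $a^2v<B^2$.
\end{proof}

\begin{lemma}\label{L7}
$H_n<G_n$ for all $n\ge0$ and $r>0$.
\end{lemma}

\begin{proof}
For $n=0$ this is \eqref{large}. Let $\nu=n\ge1$. Call $r_0$ a \emph{contact
point} of $G$ if $H_n-G$ has a nonnegative local maximum there. At a contact point
where $G$ is $C^1$, Lemma \ref{L5}(i) and \eqref{GE} give
\begin{equation}\label{contact}
\dot G<r^2,\qquad B>c,\qquad S\le0 .
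\end{equation}

\emph{Step 1: \eqref{contact} cannot hold where $t\ge0$, $0<A\le1/2$ and
$\gamma,\omega_1,\omega_2\ge0$.} Indeed, $B>c\ge c_0\ge1/4$, so $y\le1$ by
\eqref{yB}. By Lemma \ref{L3}(iv), $G\le B/4$. Thus
$2c_0G(1+y)\le c_0B<c(2B-c)$. All other terms of \eqref{S1} are nonnegative, so
$S>0$.

\emph{Step 2: $G_n$ has no contact point with $r>n$.} Suppose it has one. By
Lemma \ref{L4}(ii), $B>c\ge c_*$, where $c_*=c_0(1+y/2)+Ay>0$. The function
$c\mapsto c(2B-c)$ increases for $c\le B$. So \eqref{S2} and \eqref{yB} give
\begin{align}
S/B&\ge c_*(2-c_*/B)+yB-m(1+y)W\label{low1}\\
&\ge c_*(2-c_*/B)-m\big(Ay(3+2y)+2c_0(1+y)^2\big).\label{low2}
\end{align}
We show that $S>0$ in each of three cases.

(a) Let $m\le1/4$ and $y\le1/2$. Then $m(3+2y)\le1$ and $2m(1+y)^2\le1+y/2$. The
term subtracted in \eqref{low2} is therefore at most $c_*$, and $S>0$.

(b) Let $m\le1/4$ and $y>1/2$. Using $B>c_*$ in \eqref{low1},
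\[
S/B>(1+y)\big(c_*-\tfrac14W\big)=(1+y)\big(\tfrac14A(2y-1)+\tfrac12c_0\big)>0 .
\]

(c) Let $m>1/4$. By Lemma \ref{L3}(iii), $g=\alpha|t|\rho>\alpha/8$ and
$B=\alpha|t|p>\alpha/2$. At a contact point $g\le h_n$, and $h_n<(k-1)/4$ by Lemma
\ref{L2}(iii). So $\alpha<2(k-1)=2\alpha+A-2$. This gives $\alpha>2-A$ and
\[
B>1-\tfrac12A=A+c_0 .
\]
By \eqref{yB}, $y<A/(2-A)\le1/2$, and
\[
c_*+\tfrac23yB\le c_0+\tfrac53yB\le1-\tfrac23A<B .
\]
Hence $2-c_*/B>1+\frac23y$. Since $m\le1/3$, \eqref{low2} gives
\[
S/B>c_0\big((1+\tfrac12y)(1+\tfrac23y)-\tfrac23(1+y)^2\big)
=\tfrac16c_0(2-y-2y^2)\ge0 .
\]

\emph{Step 3: $H_n<G_n$ for $r\ge n$.} The function $G_n$ has a corner at $r=n$,
because $A$ jumps there. To remove it, keep $t=\tau_n$ for $r\ge n$, and for
$r\le n$ take
\[
t=2(2n^2)^{1/3}(1-\sigma),\qquad \sigma=\sqrt{r/n}.
\]
Let $\widehat G=aR(t)$ be the resulting function. For $r\le n$ we have
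$a=(2n^2)^{1/3}\sigma$, $A=1/2$, $\gamma=3/4$, and
\[
\omega_1=n^2(1-\sigma)^2(1+2\sigma-\sigma^2)\ge0,\qquad
\omega_2=n^2\sigma^2(1-\sigma)(2-\sigma)\ge0 .
\]
Now $t$, $a$ and $A$ are continuous, so $\widehat G$ is $C^1$. It has no contact
point in $(0,n]$ by Step 1, and none in $(n,\infty)$ by Step 2. The difference
$H_n-\widehat G$ tends to $0$ as $r\to0$. For $r>n$ it is less than $h_n$, which
tends to $0$ as $r\to\infty$. If the difference were nonnegative anywhere, there
would thus be a contact point. So $H_n<\widehat G$ for all $r$.

\emph{Step 4: $H_n<G_n$ for $r<n$.} The difference $H_n-G_n$ tends to $0$ as
$r\to0$ and is negative at $r=n$. By Lemma \ref{L4}(i) and Step 1, $G_n$ has no
contact point in $(0,n)$. Hence the difference is negative there.
\end{proof}

\begin{lemma}\label{L8}
$G_{n+1}<H_n$ for all $n\ge0$ and $r>0$.
\end{lemma}

\begin{proof}
First let $n=0$. For $r\le1$, \eqref{small} gives $G_1<0.44\,r^2<H_0$. For $r>1$,
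Lemmas \ref{L3} and \ref{L4} give $g<a/3\le2^{1/3}r/3<r-\frac12$. By \eqref{large}
this is the claim.

Now let $\nu=n+1\ge2$. The difference $G_\nu-H_n$ tends to $0$ as $r\to0$. By
Lemma \ref{L2}(i),
\begin{equation}\label{diff}
G_\nu-H_n<g-(r-\nu)-\tfrac12\qquad(r\ge\nu),
\end{equation}
and this tends to $-\infty$ because $g<a/3=O(r^{2/3})$. If the lemma fails, the
difference has a nonnegative maximum at some $r$. We have $r\ne\nu$, since
$\dot G_\nu=a^2u+aAR$ jumps upward at $\nu$. By Lemma \ref{L5}(ii) and
\eqref{GE}, we reach a contradiction if we show that at this point
\begin{equation}\label{goal}
B>c\qquad\text{and}\qquad S<(2\nu-1)(1+y)^2 .
\end{equation}
Put $\bar c=c_0+y$. Then $0\le c\le\bar c$ by Lemma \ref{L4}.

\emph{The case $r<\nu$.} We use Lemma \ref{L3}(iv) and Lemma \ref{L4}(i). First,
$B>1$. This is clear if $a\ge2$, and if $a<2$ it follows from
\[
4\le\nu^2=\tfrac12a^3+(1-A)a^2t\le a^2(1+t)<3B^2 .
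\]
By \eqref{yB}, $y\le A/2$, so $c\le\bar c\le1-A<B$.

Next, $B\le\nu+A$. We may assume $B\ge\nu\ge2$. Then, as $m+M\le1$,
\[
B^2=a^2t+\frac{a^3(m+M)}B\le\nu^2-r^2+\frac{2A\nu^2+2(1-A)r^2}{B}\le\nu^2+2A\nu .
\]
Now \eqref{S3} gives $S<(\nu+A)(2\bar c+\frac12A)-\bar c^{\,2}$, where
$\bar c=1+y-\frac32A$. Therefore
\begin{align*}
(2\nu-1)(1+y)^2-S&>2\nu y(1+y)+\tfrac52A\nu-5A(1+y)+\tfrac{19}4A^2\\
&\ge(4-5A)y>0 .
\end{align*}

\emph{The case $r>\nu$.} We use Lemma \ref{L3}(ii) and Lemma \ref{L4}(ii). By
\eqref{diff}, $g>1/2$, so $B\ge3g>3/2$. Then $y<2/9$ and $c\le\frac14+\frac29<B$.
By \eqref{S3} and \eqref{yB},
\[
S<(2c_0+\tfrac12A)B+2yB\le\tfrac34B+\tfrac23 .
\]
From $B=\alpha|t|p<\frac56\alpha$ we get $\alpha>9/5$. So $k=\alpha+A/2>2$, that
is, $w<2$. Hence $a^3<\frac{49}8\nu^2\le\frac{49}{16}\nu^3$, and
$B<a<\frac32\nu$. Since $\nu\ge2$,
\[
S<\tfrac98\nu+\tfrac23<2\nu-1 .
\]
This proves \eqref{goal} in both cases.
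\end{proof}

Lemmas \ref{L7} and \ref{L8}, together with \eqref{ids}, give our main result.

\begin{theorem}\label{T1}
For every $r=2\sqrt\lambda>0$, the Painlev\'e III functions $H_n$ and the
Painlev\'e II functions $G_n$ interlace:
\[
G_0>H_0>G_1>H_1>G_2>H_2>\cdots .
\]
In particular, for every $n\ge1$,
\[
-\sqrt\lambda+\frac{G_{n+1}(r)}r<b_{n-1}<-\sqrt\lambda+\frac{G_n(r)}r .
\]
\end{theorem}

\section{Bounds for $\kappa_n$ and for the Toeplitz Determinants}

Since $\kappa_n=1$ at $r=0$, \eqref{ids} and an integration by parts give
\[
-\log\kappa_n^2=\int_0^rx_nx_{n+1}\,d\xi,\qquad
\int_0^rx_n^2\,d\xi=\frac{H_n(r)}r+\int_0^r\frac{H_n(\xi)}{\xi^2}\,d\xi .
\]
By Theorem \ref{T1},
\begin{equation}\label{Kx}
K_{n+1}<\int_0^rx_n^2\,d\xi<K_n\qquad(n\ge1).
\end{equation}
By Lemma \ref{L2}(ii), $x_{n+1}^2<x_nx_{n+1}<\frac12(x_n^2+x_{n+1}^2)$.
Integrating gives \eqref{i2}.

In the same way, \eqref{Kx} places $K_{n+1}$ between the integrals of
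$x_{n+1}x_{n+2}$ and $x_{n-1}x_n$. So
$\kappa_{n-1}^2<e^{-K_{n+1}}<\kappa_{n+1}^2$. For $j=n$ and $j=n+1$, \eqref{sz},
Lemma \ref{L2}(ii) and Theorem \ref{T1} give
\[
\kappa_j^2-\kappa_{j-1}^2=\kappa_j^2x_j^2<x_n^2<\sqrt{2G_n}/r .
\]
If $r\le n$, then $x_n(r)\le x_n(n)$ by Lemma \ref{L2}(i), and
$G_n(n)<\frac3{16}(2n^2)^{1/3}$ by Lemma \ref{L3}(iv). Hence
$x_n^2<0.7\,n^{-2/3}$. This proves the following theorem.

\begin{theorem}\label{T2}
For every $n\ge1$ and every $r=2\sqrt\lambda>0$,
\[
e^{-(K_n+K_{n+1})/2}<\kappa_n^2<e^{-K_{n+2}},\qquad
\big|\kappa_n^2-e^{-K_{n+1}}\big|<\frac{\sqrt{2G_n}}r .
\]
If $r\le n$, then $|\kappa_n^2-e^{-K_{n+1}}|<0.7\,n^{-2/3}$.
\end{theorem}

To recover the double scaling limit, let $r$ be as in \eqref{wang} with $t$
bounded, and let $\nu\in\{n,n+1,n+2\}$. Then $\tau_\nu=t+O(n^{-1/3})$ and
$G_\nu/r=2^{1/3}(n+1)^{-1/3}R(t)+O(n^{-2/3})$. The integral in \eqref{GK} is
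$O(1/n)$: its part over $(0,\nu/2)$ is exponentially small by \eqref{small}, and
the rest is at most $-(2/\nu)\log F(\tau_\nu)$. So Theorem \ref{T2} gives
\eqref{wang}, and Theorem \ref{T1} gives
\[
b_{n-1}=-\sqrt\lambda+2^{1/3}(n+1)^{-1/3}R(t)+O(n^{-2/3}).
\]
Together these imply the formula for $\kappa_nb_{n-1}$ in \cite[Theorem 3]{wang}.

Finally we turn to $P_n=e^{-\lambda}D_{n-1}$. With $w=r/\nu$,
\[
\partial_\nu\big(\nu J(r/\nu)\big)=\operatorname{arcosh}(1/w),\qquad
\partial_\nu\big(\nu^2I(r/\nu)\big)=-\nu(w-1-\log w).
\]
So $\nu\mapsto\tau_\nu(r)$ is an increasing bijection from $[0,\infty)$ to
$[\tau_0(r),\infty)$. Let $\ell_r$ be its inverse, extended by $0$ to the left of
$\tau_0(r)$.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] For every $n\ge0$ and every $r=2\sqrt\lambda>0$,
\[
F(\tau_n(r))<\mathbb P(L\le n)<F(\tau_{n+1}(r)).
\]
\item[(ii)] Let $n\ge0$ and $n<\nu<n+1$. Then $F(\tau_\nu(r))>\mathbb P(L\le n)$
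for all large $r$, and $F(\tau_\nu(r))<\mathbb P(L\le n)$ for all small $r$. So
neither index in (i) can be improved.
\item[(iii)] For every $\lambda>0$, $L$ can be coupled with a random variable
$\chi$ of distribution $F$ so that $|L-\ell_r(\chi)|<1$ always.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $-\log P_n=\int_0^rH_n\,d\xi/\xi$, and
$-\log F(\tau_\nu)=\int_0^rG_\nu\,d\xi/\xi$ for $\nu>0$. For $\nu=0$ the second
formula has the additional positive term $-\log F(0)$. Now apply Theorem \ref{T1}.

(ii) As $r\to\infty$, $\log P_n=-r^2/4+nr+O(\log r)$ by \eqref{laplace}. Since
$|t|\rho\to1/8$, we also have $\log F(\tau_\nu)=-r^2/4+\nu r+O(\log r)$. This
proves the first claim. As $r\to0$, $1-P_n=O(r^{2n+2})$ by \eqref{ids}. Since
$\log(1-F(t))\sim-\frac43t^{3/2}$ as $t\to+\infty$, we have
$1-F(\tau_\nu)=r^{2\nu+o(1)}$. This proves the second.

(iii) Realize $L$ as the least $n$ with $P_n\ge F(\chi)$. If $L=n$, then (i) gives
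$\chi<\tau_{n+1}$, and also $\chi>\tau_{n-1}$ when $n\ge1$. Hence
$n-1<\ell_r(\chi)<n+1$.
\end{proof}

As an example, $\rho>0$ gives $F(t)<e^{-|t|^3/12}$ for $t\le0$. So Theorem
\ref{T3} contains the lower tail bound $\mathbb P(L<n)<e^{-n^2I(r/n)}$ for all
$1\le n\le r$, with the exact rate function and no error term.

\end{document}
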